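\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\proofstep}[1]{\smallskip\noindent\emph{#1:}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\V}{\Lambda_\R^*}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cF}{\mathsf{F}}
\newcommand{\cG}{\mathsf{G}}
\newcommand{\cH}{\mathsf{H}}
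\newcommand{\cK}{\mathsf{K}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sq}{\mathsf{sq}}
\DeclareMathOperator{\add}{\mathsf{add}}

\title{Which fans are heart fans?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the heart fans of abelian categories over a lattice. The finite complete ones are the normal fans of lattice polytopes. Every union of rays is the support of a heart fan, even when the lattice must be the Grothendieck group, and there are Hom-finite categories of every Grothendieck rank $\geq2$ with only the trivial torsion pairs. This settles two questions of Broomhead, Pauksztello, Ploog and Woolf. For categories without non-zero objects of class zero, we prove the converse of their completeness theorem and extend their finiteness criterion beyond length categories.
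\end{abstract}

\keywords{Abelian category, heart fan, torsion pair, Newton polytope}
\subjclass[2020]{18E40, 18G80, 16E20, 52B20}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
Let $\cH$ be an abelian category with a homomorphism $\lambda\colon K(\cH)\to\Lambda$ to a lattice, and put $\V=\Hom(\Lambda,\R)$. A torsion pair $(\cT,\cF)$ in $\cH$, or equivalently a heart $\cK=\cF[1]*\cT$ with $\cH[1]\geq\cK\geq\cH$, has a \defn{heart cone}
\[ C(\cT,\cF)=\{v\in\V \mid v|_\cT\geq0,\ v|_\cF\leq0\}. \]
The main theorem of Broomhead, Pauksztello, Ploog and Woolf \cite[Thms.~3.7 and 5.3]{BPPW} says that these cones and their faces form a fan, the \defn{heart fan} $\Delta(\cH)$. If $\cH$ is length then this fan is complete. If in addition $\Lambda=K(\cH)$ then the fan is finite exactly when all the hearts $\cK$ are length, and exactly when there are finitely many of them. The authors then pose two problems. The \emph{convex support question} asks whether the support $|\Delta(\cH)|$ is always convex. The \emph{lonely hearts question} asks whether a category of Grothendieck rank $\geq2$ can have only the trivial torsion pairs.

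Our first result determines which fans occur. Call a set $P\subseteq\Lambda$ \defn{adapted} to a fan if each cone of the fan lies in a normal cone of $P$. Call the fan \defn{polarisable} if each of its maximal cones is an intersection of normal cones of adapted sets.

\begin{introtheorem}[Theorem~\ref{thm:classification} and Lemma~\ref{lem:polytope}]\label{A}
Let $\kk$ be a field. The following conditions on a fan $\Delta$ in $\V$ are equivalent:
\begin{enumerate}[(i)]
\item $\Delta$ is the heart fan of an abelian category over $\Lambda$.
\item $\Delta$ is the heart fan of a Hom-finite $\kk$-linear abelian category over $\Lambda$.
\item $\Delta$ is polarisable.
\end{enumerate}
In particular, the finite complete heart fans are precisely the normal fans of lattice polytopes.
\end{introtheorem}

For example, the fan of the toric variety $\mathbb{P}^2$ is a heart fan, although it contains no pair of opposite rays. The fan of a complete non-projective toric variety is never a heart fan.

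The second result sharpens the completeness and finiteness statements. We call $\cH$ \defn{null-free} if $\lambda(h)=0$ implies $h=0$.

\begin{introtheorem}[Section~\ref{sec:null-free}]\label{B}
Let $\cH$ be a null-free abelian category over $\Lambda$.
\begin{enumerate}
\item The support $|\Delta(\cH)|$ lies between a convex cone and its interior. It is convex if $\rk\Lambda\leq2$.
\item $\Delta(\cH)$ is complete if and only if $\cH$ is length. Otherwise its support lies in a closed half-space.
\item If $\Lambda=K(\cH)$ and $|\Delta(\cH)|$ spans $\V$ then the following are equivalent:
\begin{enumerate}[(i)]
\item $\Delta(\cH)$ is finite.
\item Every heart $\cK$ with $\cH[1]\geq\cK\geq\cH$ is length.
\item There are finitely many hearts $\cK$ with $\cH[1]\geq\cK\geq\cH$.
\end{enumerate}
\end{enumerate}
\end{introtheorem}

A length category with $\Lambda=K(\cH)$ is null-free and its support spans. Thus (3) extends the criterion of \cite{BPPW}, to which we reduce it. Both hypotheses are consequences of (ii), and neither can be dropped; see Examples~\ref{ex:dvr} and \ref{ex:lonely}.

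The third result answers the two questions. All categories in it have $\Lambda=K(\cH)$.

\begin{introtheorem}[Theorem~\ref{thm:support}, Examples~\ref{ex:sturmian} and \ref{ex:lonely}]\label{C}\leavevmode
\begin{enumerate}
\item For any lattice $\Lambda$ and any set of rays in $\V$, there is an abelian category with Grothendieck group $\Lambda$ whose heart fan consists of these rays and the origin.
\item There is a noetherian, Hom-finite, null-free category with Grothendieck group $\Z^3$ whose heart fan has a support which spans $\R^3$ and is not convex.
\item For each $n\geq2$ there is a Hom-finite, null-free category with Grothendieck group $\Z^n$ which has only the trivial torsion pairs.
\end{enumerate}
\end{introtheorem}

By (1), a support need have no property beyond being a union of rays. By (2), the bound on the rank in Theorem~\ref{B}(1) is optimal.

\subsection*{Relation to other work}
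Our basic tool is the set of classes of subobjects of an object. In a length category its convex hull is the Harder--Narasimhan, or Newton, polytope of Baumann, Kamnitzer and Tingley \cite{BKT}, who also introduced the torsion pairs in Lemma~\ref{lem:maximal}(2). The normal fans of these polytopes were related to $g$-fans and to semistability by Fei \cite{Fei}, by Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM1}, and by Asai and Iyama \cite{AI}. The necessity of polarisability in Theorem~\ref{A} is an easy extension of this circle of ideas. The substance of the theorem is the converse.

The closest earlier realisation theorem we know is that every complete sign-coherent fan of rank two is a $g$-fan \cite{AHIKM2}. Shimpi \cite{Shimpi} computes the heart fans attached to 3-fold flops. Our constructions use two standard ingredients: representations of a dense linear order, as in persistence theory and \cite{IRT}, and a variant of the Eilenberg swindle.

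\subsection*{Further work}
Theorem~\ref{A} classifies heart fans over a lattice, which is the generality in which they are defined in \cite{BPPW}. It does not hold verbatim if one insists on $\Lambda=K(\cH)$, because full-dimensional heart cones are then smooth \cite[Prop.~2.9]{BPPW}. In that setting Theorem~\ref{C}(1) classifies the supports and the fans of dimension at most one. We do not classify the remaining fans. The analogous question for $g$-fans is \cite[Problem~1.7]{AHIKM1}.

\subsection*{Notation and terminology}
A lattice is a free abelian group of finite rank. Categories are essentially small. A \defn{category over $\Lambda$} is an abelian category $\cH$ with a homomorphism $\lambda\colon K(\cH)\to\Lambda$, and it is a \defn{lattice category} if $\lambda$ is an isomorphism. We abbreviate $v(\lambda([h]))$ to $v(h)$. For a torsion pair $(\cT,\cF)$, the torsion subobject of $h$ is $th$. A simple object always lies in $\cT$ or in $\cF$.

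Cones are real and convex. As in \cite{BPPW}, a fan is a non-empty set of cones which is closed under taking faces and in which any two cones meet in a common face. The cones need not be polyhedral or strictly convex. A proper face has smaller dimension, so every cone of a fan is a face of a maximal one.

\section{Convex geometry: normal cones and polarisable fans}

\begin{definition}
The \defn{normal cone} of a set $P\subseteq\Lambda$ at $p\in P$ is
\[ N_P(p)=\{v\in\V \mid v(p)\geq v(q) \text{ for all } q\in P\}. \]
The set $P$ is \defn{adapted} to a fan $\Delta$ if each cone of $\Delta$ is contained in some $N_P(p)$. The fan $\Delta$ is \defn{polarisable} if each maximal cone $\sigma$ is the intersection of all $N_P(p)$ with $P$ adapted and $\sigma\subseteq N_P(p)$.
\end{definition}

The set $\{0\}$ is always adapted. Minkowski sums of adapted sets are adapted, because $N_{P+P'}(p+p')=N_P(p)\cap N_{P'}(p')$.

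\begin{lemma}\label{lem:polytope}
A finite complete fan is polarisable if and only if it is the normal fan of a lattice polytope.
\end{lemma}

\begin{proof}
The maximal cones of a normal fan are the normal cones of the vertex set of the polytope, so such a fan is polarisable.

Conversely, let $\Delta$ be finite, complete and polarisable. Its maximal cones are closed, so the full-dimensional ones cover $\V$. Hence all maximal cones are full-dimensional. Adapted sets are finite, as every linear form attains a maximum on them. For each ordered pair $\sigma\neq\tau$ of maximal cones choose an adapted $P$ and $p\in P$ with $\sigma\subseteq N_P(p)$ and $\tau\not\subseteq N_P(p)$. The Minkowski sum $Q$ of the chosen sets is adapted.

If $\sigma$ and $\tau$ lay in one normal cone of $Q$, they would lie in one normal cone $N_P(p')$ of the summand chosen for $(\sigma,\tau)$. As $\sigma$ is full-dimensional, $p'=p$, a contradiction. So distinct maximal cones of $\Delta$ lie in distinct maximal cones of the normal fan of the convex hull of $Q$. Both fans are complete, hence they coincide.
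\end{proof}

Complete rational fans which are not normal fans exist in rank three; see \cite[\S3.4]{Fulton}.

\section{Newton sets of an abelian category}

\noindent
Let $\cH$ be a category over $\Lambda$. We describe its heart cones in terms of subobjects.

\begin{definition}
The \defn{Newton set} of $h\in\cH$ is $P(h)=\{\lambda(a)\mid a\subseteq h\}$. A subobject $a\subseteq h$ is \defn{$v$-maximal} if $v(a)\geq v(a')$ for all $a'\subseteq h$. The \defn{barrier cone} of $\cH$ is the convex cone
\[ B(\cH)=\{v\in\V\mid v \text{ is bounded above on } P(h) \text{ for every } h\in\cH\}. \]
\end{definition}

For $a\subseteq h$ we have
\begin{equation}\label{eq:newton}
P(a)\subseteq P(h),\qquad P(h/a)\subseteq P(h)-\lambda(a),\qquad P(h)\subseteq P(a)+P(h/a).
\end{equation}

\begin{lemma}\label{lem:normal}
Let $(\cT,\cF)$ be a torsion pair. Then $v\in C(\cT,\cF)$ if and only if $th$ is $v$-maximal for every $h\in\cH$. Consequently $\Delta(\cH)$ is polarisable and $|\Delta(\cH)|\subseteq B(\cH)$.
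\end{lemma}

\begin{proof}
Let $v\in C(\cT,\cF)$ and $a\subseteq h$. Since $a/(a\cap th)\in\cF$ and $th/(a\cap th)\in\cT$, we get $v(a)\leq v(a\cap th)\leq v(th)$. Conversely, maximality of $th$ gives $v(h)\geq v(0)$ for $h\in\cT$ and $v(0)\geq v(h)$ for $h\in\cF$. Thus
$C(\cT,\cF)=\bigcap_h N_{P(h)}(\lambda(th))$.
In particular all Newton sets are adapted to $\Delta(\cH)$. Maximal cones of $\Delta(\cH)$ are heart cones, so the fan is polarisable.
\end{proof}

\begin{lemma}\label{lem:maximal}
Let $v\in\V$.
\begin{enumerate}
\item Sums and intersections of two $v$-maximal subobjects are $v$-maximal.
\item If every object has a largest $v$-maximal subobject then $v\in|\Delta(\cH)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from $v(a+a')+v(a\cap a')=v(a)+v(a')$.

(2) As in \cite[\S3.1]{BKT}, let $\cT$ consist of the objects all of whose quotients have $v\geq0$, and $\cF$ of those all of whose non-zero subobjects have $v<0$. Considering images shows $\Hom(\cT,\cF)=0$. If $a$ is the largest $v$-maximal subobject of $h$ then $a\in\cT$ and $h/a\in\cF$. So $(\cT,\cF)$ is a torsion pair, and $v\in C(\cT,\cF)$.
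\end{proof}

\section{Complete and finite heart fans}\label{sec:null-free}

\noindent
In this section $\cH$ is null-free, $B=B(\cH)$, and $B^\circ$ is the interior of $B$ in $\V$. The members of a strictly increasing chain of subobjects have distinct classes. Hence an object with finite Newton set has finite length.

\begin{proposition}\label{prop:sandwich}
We have $B^\circ\subseteq|\Delta(\cH)|\subseteq B$. If $\rk\Lambda\leq2$ then $|\Delta(\cH)|$ is convex.
\end{proposition}

\begin{proof}
Let $v\in B^\circ$ and $h\in\cH$. For any $w\in\V$ and small $\delta>0$, both $v\pm\delta w$ are bounded above on $P(h)$. So $w$ is bounded on $\{p\in P(h)\mid v(p)\geq0\}$, and this set is therefore finite. It contains $0$. Hence $v$-maximal subobjects exist and have finitely many classes. So there is one which is maximal for inclusion, and it is the largest by Lemma~\ref{lem:maximal}(1). Lemma~\ref{lem:maximal}(2) gives $v\in|\Delta(\cH)|$. The other inclusion is Lemma~\ref{lem:normal}.

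Let $\rk\Lambda\leq2$ and $v,w\in|\Delta(\cH)|$. If they are linearly independent, the open segment between them lies in $B^\circ$. Otherwise it lies in $\R_{\geq0}v\cup\R_{\geq0}w$.
\end{proof}

\begin{proposition}
If $\cH$ is length then $\Delta(\cH)$ is complete. If not, $|\Delta(\cH)|$ lies in a closed half-space.
\end{proposition}

\begin{proof}
The first claim is \cite[Thm.~3.7]{BPPW}. If the support lies in no closed half-space, neither does the convex cone $B$, so $B=\V$. Then all Newton sets are finite and $\cH$ is length.
\end{proof}

\begin{theorem}\label{thm:finite}
If $|\Delta(\cH)|$ spans $\V$ and there are only finitely many heart cones, then $\cH$ is length.
\end{theorem}

\begin{proof}
Let $n=\rk\Lambda$. The spanning hypothesis gives $B^\circ\neq\varnothing$.

\proofstep{A lexicographic basis}
We construct a basis $v_1,\dots,v_n$ of $\V$ such that $v_j\geq0$ on
\[ \cS_j=\{h\in\cH\mid v_1(h)=\dots=v_{j-1}(h)=0\}. \]
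Given $v_1,\dots,v_{j-1}$, let $W\neq0$ be their common kernel in $\Lambda\otimes\R$. The classes of objects of $\cS_j$ do not generate $W$ as a convex cone. Otherwise a non-trivial non-negative combination of non-zero classes would vanish. Its coefficients could be taken to be integers, and a direct sum would be a non-zero object of class zero. So the classes lie in a closed half-space of $W$, and we choose $v_j$ non-zero on $W$ and non-negative on this half-space.

We show by induction that each $v_j$ is bounded, above and below, on every Newton set. Then all Newton sets are finite, as required. Assume the claim for $v_1,\dots,v_{j-1}$.

\proofstep{Two torsion pairs}
For $w\in B^\circ$ and $\delta>0$ put
\[ u_\pm(w,\delta)=\pm\sum_{l<j}\delta^{l-1}v_l+\delta^{j-1}w. \]
As $\pm v_l\in B$ for $l<j$, these forms lie in $B^\circ\subseteq|\Delta(\cH)|$. Fix a sign. For each $w$, one of the finitely many heart cones contains $u_\pm(w,\delta)$ for arbitrarily small $\delta$. Finitely many proper subspaces cannot cover $B^\circ$. So there are a torsion pair $(\cT^\pm,\cF^\pm)$ and a spanning set $W^\pm\subseteq B^\circ$ such that, for each $w\in W^\pm$, we have $u_\pm(w,\delta)\in C(\cT^\pm,\cF^\pm)$ for arbitrarily small $\delta$.

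If $h\notin\cS_j$, the first non-zero number among $v_1(h),\dots,v_{j-1}(h)$ is positive. Thus $\pm u_\pm(w,\delta)(h)>0$ for small $\delta$. It follows that $\cF^+\subseteq\cS_j$ and $\cT^-\subseteq\cS_j$.

\proofstep{Bounding $v_j$}
Fix $h$ and let $a\subseteq h$ vary. Define $a^+\subseteq a\subseteq a^-\subseteq h$ by requiring that $a^+$ is the $\cT^+$-part of $a$ and $a^-/a$ is the $\cT^-$-part of $h/a$. For each $w\in W^\pm$ fix one $\delta$ as above. Since $a^+\in\cT^+$ and $h/a^-\in\cF^-$,
\[ u_+(w,\delta)(a^+)\geq0 \quad (w\in W^+),\qquad u_-(w,\delta)(a^-)\geq u_-(w,\delta)(h)\quad (w\in W^-). \]
The forms $v_l$ with $l<j$ are bounded on $P(h)$, so $w(a^\pm)$ is bounded below independently of $a$. It is bounded above because $w\in B$. As $W^\pm$ spans, the classes $\lambda(a^\pm)$ range over a finite set. Finally $a/a^+$ and $a^-/a$ lie in $\cS_j$, so $v_j(a^+)\leq v_j(a)\leq v_j(a^-)$. Hence $v_j$ is bounded on $P(h)$.
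\end{proof}

\begin{corollary}
If $\cH$ is a null-free lattice category and $|\Delta(\cH)|$ spans $\V$, then conditions (i), (ii) and (iii) of Theorem~\ref{B}(3) are equivalent.
\end{corollary}

\begin{proof}
Each condition implies that $\cH$ is length: (i) and (iii) by Theorem~\ref{thm:finite}, and (ii) by taking $\cK=\cH$. For length lattice categories the three conditions are equivalent by \cite[Thm.~5.3]{BPPW}.
\end{proof}

\section{Categories of words}\label{sec:words}

\noindent
All remaining constructions use the categories of this section. Fix a field $\kk$. A \defn{module} is a vector space with one linear operator for each member of a set of symbols, that is, a module over a free algebra. When we enlarge the set of symbols, the new ones act as zero on the old modules.

For a set $\cU$ of modules, let $\sq(\cU)$ be the full subcategory of subquotients of finite direct sums of members of $\cU$. It is abelian, and the subobjects of an object are all of its submodules.

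\begin{lemma}[d\'evissage]\label{lem:devissage}
Let $\cG\subseteq\sq(\cU)$ be a class which contains $\cU$ and is closed under subquotients. Every object of $\sq(\cU)$ has a finite filtration with factors in $\cG$. An isomorphism-invariant function on $\cG$ which is additive on short exact sequences extends uniquely to $K(\sq(\cU))$.
\end{lemma}

\begin{proof}
A subquotient of $U_1\oplus\dots\oplus U_m$ inherits a filtration from the partial sums, with factors subquotients of the $U_j$. By Schreier's theorem any two finite filtrations have refinements with isomorphic factors. So summing the function over the factors is well defined, and it is clearly additive.
\end{proof}

\subsection{Words and intervals}
A \defn{word} is a non-empty totally ordered set $Y$ with a label attached to each element. Given a set of pairwise disjoint words, take a symbol $\eps_i$ for each label $i$ and a symbol $E_{xy}$ for each pair $x<y$ in the same word. The module $\kk Y$ has basis $(e_y)_{y\in Y}$. The operator $\eps_i$ projects onto the span of the basis vectors labelled $i$. The operator $E_{xy}$ sends $e_y$ to $e_x$ and kills all other basis vectors, in all words.

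An \defn{interval} is a non-empty convex subset $J\subseteq Y$. It gives a subquotient $\kk J$ of $\kk Y$. A one-element interval labelled $i$ gives a simple module $S_i$ which depends only on $i$.

\begin{lemma}\label{lem:words}
Let $\cN$ be the category $\sq(\cU)$ for the modules of a set of disjoint words.
\begin{enumerate}
\item The submodules of $\kk Y$ are the spans of the down-closed subsets of $Y$.
\item A function on intervals which is additive under cutting an interval in two, and depends only on the label on one-element intervals, defines a homomorphism on $K(\cN)$.
\item $\cN$ is Hom-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e_y$ be the highest basis vector occurring in $u\in\kk Y$. The operators $E_{xy}$ produce from $u$ all $e_x$ with $x<y$, and then $e_y$ too.

(2) By (1), the non-zero subquotients of $\kk Y$ are the $\kk J$. The operator $E_{xy}$ is non-zero on $\kk J$ exactly when $x,y\in J$. So an interval with at least two elements is determined by the isomorphism class of its module. Now apply Lemma~\ref{lem:devissage}.

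(3) By d\'evissage it suffices to consider morphisms $f\colon\kk J\to\kk J'$. Suppose $e_x$ occurs in $f(e_y)$ with $x\neq y$. Then $x=\min J'$, for otherwise some $E_{x'x}$ kills $e_y$ but not $f(e_y)$. Also $y=\max J$, for otherwise $f(e_y)=E_{yy'}f(e_{y'})\in\kk e_y$ for some $y'>y$. The diagonal coefficients of $f$ are all equal, since $f$ commutes with the $E_{xy}$. So $\dim\Hom(\kk J,\kk J')\leq2$.
\end{proof}

\subsection{The switch category}\label{sub:switch}
We now build a category in which a torsion pair is forced to make a choice from a given non-empty set $I$. Well-order $I$ and put $I^+=I\sqcup\{\infty\}$.
\begin{itemize}
\item For $i\in I$, let $L_i$ be the module of the word of negative integers, all labelled $i$.
\item Let $L_\infty$ be the module of the lexicographically ordered set $\N\times I$, labelled by the second coordinate.
\end{itemize}
The \defn{switch category} is $\cN(I)=\sq(\{L_x\mid x\in I^+\})$. The modules $L_i$ are noetherian and $L_\infty$ is artinian. More precisely:
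\begin{equation}\label{eq:switch}
\begin{array}{l}
\text{every non-zero submodule of $L_i$ has $S_i$ as a quotient;}\\
\text{every non-zero quotient of $L_\infty$ has some $S_j$ as a submodule.}
\end{array}
\end{equation}

Put $\rk_i(J)=1$ if $J$ is an infinite interval of the word of $L_i$, put $\rk_\infty(J)=1$ if $J$ is a cofinal interval of $\N\times I$, and let all other values be zero. By Lemma~\ref{lem:words}(2) this defines additive functions $\rk_x\geq0$ on $\cN(I)$. The objects on which they all vanish form a Serre subcategory $\cN_0$. Write $b\mapsto\bar b$ for the quotient functor to $\cN(I)/\cN_0$. The objects $\bar L_x$ are simple and pairwise non-isomorphic. Every object of the quotient is a subquotient of a sum of these, so the quotient is semisimple and $\bar b\cong\bigoplus_x\bar L_x^{\,\rk_x(b)}$.

\begin{lemma}\label{lem:switch}
Let $i\in I$ and $\Omega\subseteq I^+\setminus\{i\}$. There is a torsion pair $(\cT,\cF)$ in $\cN(I)$ with $S_i\in\cF$ such that $\rk_x$ vanishes on $\cT$ for $x\notin\Omega$ and on $\cF$ for $x\in\Omega$.
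\end{lemma}

\begin{proof}
Write $\eps=\eps_i$; it is idempotent on every object. Define
\begin{align*}
\cT&=\{b\mid \rk_xb=0 \text{ for } x\notin\Omega, \text{ and $\eps$ kills every quotient of $b$ lying in $\cN_0$}\},\\
\cF&=\{b\mid \rk_xb=0 \text{ for } x\in\Omega, \text{ and $\eps$ kills no non-zero submodule of $b$ lying in $\cN_0$}\}.
\end{align*}
Then $S_i\in\cF$. The image of a morphism from $\cT$ to $\cF$ lies in $\cN_0$ and is killed by $\eps$, so it is zero. It remains to decompose an object $b$.

Let $\mathcal L$ be the set of submodules $a\subseteq b$ such that $\bar a$ is the sum of the isotypic components of $\bar b$ indexed by $\Omega$. It is non-empty and closed under finite intersections. Any $a\in\mathcal L$ has $\rk_ia=0$, so it has a finite filtration whose factors are artinian or killed by $\eps$. Therefore the subspaces $\eps a'$, for submodules $a'\subseteq a$, satisfy the descending chain condition. We may thus choose $a\in\mathcal L$ with $\eps a\subseteq\eps a'$ for all $a'\in\mathcal L$.

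Let $y\subseteq b/a$ be the sum of all submodules which lie in $\cN_0$ and are killed by $\eps$. We claim $y\in\cN_0$. Every cofinal interval of $\N\times I$ contains the label $i$, so $\rk_\infty y=0$. Write $y$ as a quotient of a submodule $A\subseteq U\oplus L_\infty^m$, where $U$ is a finite sum of modules $L_j$ with $j\in I$. Let $y'\subseteq y$ be the image of $A\cap L_\infty^m$. Then $\rk_jy'=0$ for $j\in I$. The module $y/y'$ is a subquotient of $U$, hence noetherian. It is a sum of submodules from $\cN_0$, hence lies in $\cN_0$. This proves the claim.

Let $t\subseteq b$ be the preimage of $y$. Then $t\in\mathcal L$ and $\eps t=\eps a$. The choice of $a$ gives $t\in\cT$, and the definition of $y$ gives $b/t\in\cF$.
\end{proof}

\section{Examples}

\noindent
In all three examples $\Lambda=K(\cH)$.

\begin{example}[a discrete valuation ring]\label{ex:dvr}
Let $\cH$ be the category of finitely generated $\kk[[t]]$-modules. Then $K(\cH)=\Z$ via the rank. The torsion classes are $0$, the modules of finite length, and $\cH$. The heart fan is finite and complete, but $\cH$ is not length. So parts (2) and (3) of Theorem~\ref{B} need null-freeness.
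\end{example}

\begin{example}[a noetherian category with non-convex support]\label{ex:sturmian}
Fix an irrational $\theta\in(0,1)$. Let $U$ be the module of the Sturmian word $y_1>y_2>\cdots$ in which $y_n$ has label $\lfloor n\theta\rfloor-\lfloor(n-1)\theta\rfloor\in\{0,1\}$. Let $U_n\subseteq U$ be the submodule of codimension $n$. The category $\cH=\sq(\{U\})$ is noetherian and Hom-finite. By Lemmas~\ref{lem:devissage} and \ref{lem:words}(2), $K(\cH)$ is free on $[S_0],[S_1],[U]$, and
\[ [U_n]=[U]-(n-\lfloor n\theta\rfloor)[S_0]-\lfloor n\theta\rfloor[S_1]. \]
Let $r$ be the coefficient of $[U]$. It is non-negative on $\cH$, so $r\in|\Delta(\cH)|$. Objects with $r=0$ have finite length, so $\cH$ is null-free. By \eqref{eq:newton}, every form which is positive on $S_0$ and $S_1$ lies in $B(\cH)$. So the support spans $\R^3$ by Proposition~\ref{prop:sandwich}.

Define $v$ by $v(S_0)=-\theta$, $v(S_1)=1-\theta$ and $v(U)=-1$. Then $v(U_n)=\{n\theta\}-1$, where braces denote the fractional part. The values $(v+r)(U_n)=\{n\theta\}$ have supremum $1$, which is not attained. By Lemma~\ref{lem:normal}, $v+r\notin|\Delta(\cH)|$.

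On the other hand $v\in|\Delta(\cH)|$. To see this, let $b=A/A'$ with $A'\subseteq A\subseteq\kk^m\otimes U$. Let $W\subseteq\kk^m$ be spanned by the coefficient vectors of all elements of $A'$. Applying the operators $E_{xy}$ shows $W\otimes U_n\subseteq A'\subseteq W\otimes U$ for large $n$. So $b_0=(A\cap(W\otimes U))/A'$ has finite length, and $b/b_0$ embeds in a direct sum of copies of $U$. As $v\leq0$ on all submodules of $U$, we get $v(a)\leq v(a\cap b_0)$ for every $a\subseteq b$. Hence $b$ has $v$-maximal submodules. Being noetherian, it has a largest one, and Lemma~\ref{lem:maximal} applies.

Thus $v$ and $r$ lie in the support but their sum does not.
\end{example}

\begin{example}[lonely hearts]\label{ex:lonely}
Let $m\geq1$ and take $m$ disjoint words, each of the form
\[ x_1<x_2<x_3<\cdots\quad\cdots<y_3<y_2<y_1, \]
with one label throughout. Let $U_1,\dots,U_m$ be their modules, $\cN=\sq(\{U_1,\dots,U_m\})$, and $S$ the unique simple object. The span $A_j\subseteq U_j$ of the lower half is artinian, and $Q_j=U_j/A_j$ is noetherian.

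Write $b\mapsto\bar b$ for the quotient of $\cN$ by its modules of finite length. The objects $\bar A_j$ and $\bar Q_j$ are simple. They are pairwise non-isomorphic, being distinguished by the $2m$ additive functions which record whether an interval meets a given half of a given word in an infinite set. Each $\bar U_j$ is uniserial of length two with distinct factors. So its endomorphism ring is a division ring, and $\Hom(\bar U_j,\bar U_l)=0$ for $j\neq l$. Therefore the finite direct sums of the $\bar U_j$ are closed under kernels and cokernels, and
\[ \cH=\{b\in\cN\mid \bar b\cong\textstyle\bigoplus_j\bar U_j^{\,n_j}\text{ for some } n_j\geq0\} \]
is a Hom-finite full exact abelian subcategory of $\cN$.

If $\bar b\cong\bigoplus_j\bar U_j^{\,n_j}$, then $b$ and $\bigoplus_jU_j^{n_j}$ are linked by morphisms in $\cH$ with kernels and cokernels of finite length. So $[S],[U_1],\dots,[U_m]$ generate $K(\cH)$. Give the cut above $x_n$ the position $n$, the cut below $y_n$ the position $-n$, and the two ends and the middle of each word the position $0$. Assign to an interval the position of its upper cut minus that of its lower cut. By Lemma~\ref{lem:words}(2) this defines an additive function, with values $1$ on $S$ and $0$ on each $U_j$. Together with the multiplicities $n_j$ it shows that the generators form a basis. So $K(\cH)\cong\Z^{m+1}$. Objects with all $n_j=0$ have finite length, so $\cH$ is null-free.

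Every non-zero $b\in\cH$ has $S$ as a submodule and as a quotient. This is clear if $\bar b=0$. Otherwise $b$ has a submodule which agrees with some $A_j$ up to modules of finite length, and so is artinian. It also has a quotient which agrees in the same way with $Q_j$, and so is noetherian. Now let $(\cT,\cF)$ be a torsion pair in $\cH$. If $S\in\cT$ then $\cF=0$, and if $S\in\cF$ then $\cT=0$. So $\cH$ has only the trivial torsion pairs.

The classes $[S]$ and $[U_j]-n[S]$ are classes of objects for all $n\geq0$. Hence $\Delta(\cH)$ is generated by the two cones $\pm\{v\mid v(S)=0,\ v(U_j)\geq0 \text{ for all } j\}$. It is finite although $\cH$ is not length, so Theorem~\ref{B}(3) needs the spanning hypothesis. For $m\geq2$ the support is closed and not convex.
\end{example}

\section{Realising polarisable fans}

\noindent
We prove Theorem~\ref{A} in two stages. Densely coloured chains realise normal cones. Gluing them to a switch category then removes all heart cones outside the given fan.

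\subsection{Coloured chains}
Let $X=\Q\cap[0,1]$. Consider families $a$ of finite-dimensional vector spaces $a(s)$, indexed by the irrational $s\in(0,1)$, with compatible maps $a(s')\to a(s)$ for $s<s'$. We require that these maps are isomorphisms whenever $[s,s']$ avoids some finite subset of $X$ depending on $a$. Such families form an abelian category $\cA$. The one-sided limits $a(x\pm)$, for $x\in X$, are exact functors; we put $a(0-)=a(1+)=0$.

By the representation theory of quivers of type A, each object is a finite direct sum of the indicator objects $\kk(x,y)$ of intervals with $x<y$ in $X$. The subobjects of $\kk(x,y)$ are the $\kk(x,u)$ with $x\leq u\leq y$, where $\kk(x,x)=0$. The space $\Hom(\kk(x,y),\kk(x',y'))$ has dimension at most one, and it vanishes unless $x\leq x'<y\leq y'$. A \defn{colouring} $c\colon X\to\Lambda$ makes $\cA$ a category over $\Lambda$ by
\[ \lambda(a)=\sum_{x\in X}\bigl(\dim a(x-)-\dim a(x+)\bigr)\,c(x),\qquad\text{so that } \lambda(\kk(x,y))=c(y)-c(x). \]

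\begin{lemma}\label{lem:chain}
Let $D\subseteq X$ be dense and equipped with a well-order. For $x<y$ let $d(x,y)$ be the first element of $D\cap[x,y]$ in this well-order. Then
\[ \cT_D=\add\{\kk(x,y)\mid d(x,y)=y\},\qquad \cF_D=\add\{\kk(x,y)\mid d(x,y)=x\} \]
is a torsion pair in $\cA$. If $c(X)\subseteq P$ and $c(D)=\{q\}$ then its heart cone contains $N_P(q)$.
\end{lemma}

\begin{proof}
With $d=d(x,y)$, the object $\kk(x,y)$ has the subobject $\kk(x,d)\in\cT_D$ and the quotient $\kk(d,y)\in\cF_D$. Suppose $d(x,y)=y$, $d(x',y')=x'$ and $x\leq x'<y\leq y'$. Then each of $y$ and $x'$ precedes the other in the well-order, which is absurd. So $\Hom(\cT_D,\cF_D)=0$. The indecomposable objects of $\cT_D$ have classes in $q-P$, and those of $\cF_D$ have classes in $P-q$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Every heart fan is polarisable. Every polarisable fan $\Delta$ in $\V$ is the heart fan of a Hom-finite $\kk$-linear abelian category over $\Lambda$.
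\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:normal}. Let $\Delta$ be polarisable and $I$ its set of maximal cones.

\proofstep{The category}
Consider all triples $\alpha=(\sigma,P,p)$ with $\sigma\in I$, $P$ adapted and $\sigma\subseteq N_P(p)$. For each, choose a colouring $c_\alpha\colon X\to P$ with $c_\alpha(0)=c_\alpha(1)=p$ in which every element of the countable set $P$ has dense preimage. Let $\cA_\alpha$ be a copy of $\cA$ with this colouring. Define an exact functor
\[ \Phi\colon\bigoplus_\alpha\cA_\alpha\to\cN(I)/\cN_0,\qquad \Phi(a)=\bigoplus_{\alpha=(\sigma,P,p)}\bigl(a_\alpha(0+)\otimes\bar L_\sigma\bigr)\oplus\bigl(a_\alpha(1-)\otimes\bar L_\infty\bigr). \]
Here only finitely many components $a_\alpha$ are non-zero.

Let $\cH$ be the category of triples $(a,b,\varphi)$ with $a\in\bigoplus_\alpha\cA_\alpha$, $b\in\cN(I)$ and an isomorphism $\varphi\colon\Phi(a)\to\bar b$. Morphisms are pairs of morphisms compatible with $\varphi$. Since both functors are exact, $\cH$ is abelian, with kernels and cokernels formed componentwise. It is Hom-finite by Lemma~\ref{lem:words}(3). Put $\lambda(a,b,\varphi)=\sum_\alpha\lambda(a_\alpha)$. For $\sigma\in I$ we have a simple object $s_\sigma=(0,S_\sigma,0)$.

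\proofstep{Heart cones are small enough}
Let $(\cT,\cF)$ be a torsion pair in $\cH$ and $v\in C(\cT,\cF)$. For $\alpha=(\sigma,P,p)$ consider the object
\[ h_\alpha=(\kk(0,1),\,L_\sigma\oplus L_\infty,\,\mathrm{id}),\qquad \kk(0,1)\in\cA_\alpha. \]
For $0<x<1$ it has the subobject $(\kk(0,x),L_\sigma)$ of class $c_\alpha(x)-p$. Hence $P(h_\alpha)=P-p$. Write $th_\alpha=(\kk(0,x),b)$.

If $x\in\{0,1\}$ then $\lambda(th_\alpha)=0$, so $v\in N_P(p)$ by Lemma~\ref{lem:normal}.

If $0<x<1$ then $\bar b=\bar L_\sigma$. So the projection $b\to L_\sigma$ is non-zero, and $L_\infty\not\subseteq b$. By \eqref{eq:switch}, $s_\sigma$ is a quotient of $th_\alpha$ and some $s_\tau$ is a subobject of $h_\alpha/th_\alpha$. Thus $s_\sigma\notin\cF$, while $s_\tau\in\cF$ for some $\tau\in I$.

Therefore, if $s_\sigma\in\cF$, or if no $s_\tau$ lies in $\cF$, then the first case holds for all triples $(\sigma,P,p)$. Polarisability then gives $v\in\sigma$. We have shown:
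\begin{equation}\label{eq:small}
\text{each heart cone lies in some $\sigma\in I$, and $C(\cT,\cF)\subseteq\sigma$ whenever $s_\sigma\in\cF$.}
\end{equation}

\proofstep{Every maximal cone occurs}
Fix $\tau\in I$. In $\cN(I)$ take the torsion pair of Lemma~\ref{lem:switch} with $i=\tau$ and $\Omega=I\setminus\{\tau\}$. In $\cA_\alpha$, where $\alpha=(\sigma,P,p)$, take the torsion pair of Lemma~\ref{lem:chain} for the following set $D$.
\begin{itemize}
\item If $\sigma=\tau$, let $D=c_\alpha^{-1}(p)\setminus\{1\}$, well-ordered with $0$ first.
\item If $\sigma\neq\tau$, choose $q\in P$ with $\tau\subseteq N_P(q)$ and let $D=c_\alpha^{-1}(q)\setminus\{0,1\}$, with any well-order.
\end{itemize}
In both cases the heart cone contains $\tau$, and $a(1-)=0$ for $a\in\cT_D$. In the first case $a(0+)=0$ for $a\in\cT_D$. In the second case $a(0+)=0$ for $a\in\cF_D$.

Consequently $\Phi$ and $b\mapsto\bar b$ both send torsion objects to sums of the $\bar L_\sigma$ with $\sigma\in I\setminus\{\tau\}$. They both send torsionfree objects to sums of $\bar L_\tau$ and $\bar L_\infty$. So for each $(a,b,\varphi)\in\cH$, the isomorphism $\varphi$ identifies $\Phi(ta)$ with $\overline{tb}$. Hence the triples with both components torsion, and those with both components torsionfree, form a torsion pair $(\cT,\cF)$ in $\cH$. Its heart cone contains $\tau$. As $s_\tau\in\cF$, the cone equals $\tau$ by \eqref{eq:small}.

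\proofstep{Conclusion}
Every $\sigma\in I$ is a heart cone. By \eqref{eq:small} any other heart cone is contained in one of these, and it is a face of it because $\Delta(\cH)$ is a fan. Hence $\Delta(\cH)=\Delta$.
\end{proof}

\section{Supports of lattice categories}

\noindent
The categories of the previous section have very large Grothendieck groups. We now show how to kill the kernel of $\lambda$ without changing the support of the heart fan. The price is that cones may be subdivided.

\subsection{Killing a null class}

\begin{proposition}\label{prop:kill}
Let $\cH=\sq(\cU)$ be a category over $\Lambda$ with finite Newton sets, and let $0\neq z\in\cH$ with $\lambda(z)=0$. After adding symbols, there is a category $\cH'=\sq(\cU')\supseteq\cH$ with an extension of $\lambda$ such that:
\begin{enumerate}
\item the Newton sets of $\cH'$ are finite;
\item $[z]=0$ in $K(\cH')$;
\item for each torsion pair $(\cT,\cF)$ in $\cH$ and each $v\in C(\cT,\cF)$ there is a torsion pair $(\cT',\cF')$ in $\cH'$ with $\cT\subseteq\cT'$, $\cF\subseteq\cF'$ and $v\in C(\cT',\cF')$.
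\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the free algebra on the old symbols. Add symbols $\eps$ and $\gamma$, a symbol $\alpha_u$ for each $u\in z$, and a symbol $\beta_\phi$ for each linear form $\phi$ on $z$. Define two modules; all actions not listed are zero.
\begin{itemize}
\item $Y=\kk[t]$, where $\eps$ acts as $1$ and $\gamma$ as $t$.
\item $Z=\kk[t]\oplus(\kk[t]\otimes z)$, where $\eps$ projects onto the first summand, the old symbols act on the second summand through $z$, and $\alpha_u(f)=f\otimes u$ and $\beta_\phi(f\otimes u)=\phi(u)\,tf$.
\end{itemize}
Put $\cU'=\cU\cup\{Y,Z\}$. Multiplication by $t$ is an injective endomorphism of both modules. The cokernel on $Y$ is a simple module $s$. The cokernel on $Z$ has the submodule $z$ with quotient $s$. So $[s]=0=[s]+[z]$ in $K(\cH')$, proving (2).

\proofstep{Two finiteness properties}
We claim:
\begin{enumerate}[(a)]
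\item For $b\in\cH'$, the subspaces $\eps a$ with $a\subseteq b$ satisfy the ascending chain condition.
\item An object of $\cH'$ which is killed by $\eps$ lies in $\cH$.
\end{enumerate}
Let $U=h\oplus Z^m\oplus Y^l$ with $h\in\cH$, and fix $u,\phi$ with $\phi(u)=1$. On $\eps U=\kk[t]^m\oplus\kk[t]^l$, the operators $\beta_\phi\alpha_u$ and $\gamma$ act as $(t,0)$ and $(0,t)$. So $\eps U$ is a noetherian module over the algebra they generate, which gives (a).

For (b), let $A'\subseteq A\subseteq U$ with $\eps A'=\eps A$. Let $W\subseteq\kk[t]^m$ be the projection of $\eps A$, a $\kk[t]$-submodule, and put $W'=\{f\in\kk[t]^m\mid tf\in W\}$. Applying the operators $\alpha_u$ and $\beta_\phi$ gives
\[ W\otimes z\subseteq(1-\eps)A'\subseteq(1-\eps)A\subseteq h\oplus(W'\otimes z). \]
As $\dim W'/W\leq m$, the $R$-module $A/A'$ is a subquotient of $h\oplus z^m$. Each new symbol either factors through $\eps$ or has image in that of $\eps$, so it acts as zero on $A/A'$. Hence $A/A'\in\cH$.

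\proofstep{Extending $\lambda$}
For $b\in\sq(\cU\cup\{Z\})$, the operators $\alpha_u$ define a natural homomorphism of $R$-modules
\[ \mu_b\colon\eps b\otimes z\to(1-\eps)b. \]
Its cokernel is the quotient of $b$ by the submodule $\eps b\oplus\im\mu_b$, so lies in $\cH$ by (b). The space $\eps b$ is a finitely generated $\kk[t]$-module on which $\beta_\phi\alpha_u$ acts as $\phi(u)t$. So $\ker\mu_b\subseteq\ker(t|_{\eps b})\otimes z$, and this lies in $\cH$ too. By the snake lemma,
\[ \lambda(b)=\lambda(\coker\mu_b)-\lambda(\ker\mu_b) \]
is additive on $\sq(\cU\cup\{Z\})$. It extends the given $\lambda$. Put $\lambda=0$ on $\sq(\{Y\})$. An object $b$ lying in both categories has $(1-\eps)b=0$, so the formula gives a multiple of $\lambda(z)=0$. Thus the two definitions agree, and Lemma~\ref{lem:devissage} extends $\lambda$ to $K(\cH')$.

For a submodule $a\subseteq Z$, the map $\mu_a$ is injective and its cokernel embeds in $z$, by the inclusions above with $m=1$. Hence $P(Z)\subseteq P(z)$. Also $P(Y)=\{0\}$, and (1) follows from \eqref{eq:newton}.

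\proofstep{Extending torsion pairs}
Let $\cT'$ consist of the objects $b$ such that every quotient of $b$ has $v\geq0$, and every quotient killed by $\eps$ lies in $\cT$. Let $\cF'$ consist of the objects $b$ such that every submodule of $b$ has $v\leq0$, every submodule with $v=0$ is killed by $\eps$, and every submodule killed by $\eps$ lies in $\cF$. Then $\cT\subseteq\cT'$ and $\cF\subseteq\cF'$. The image of a morphism from $\cT'$ to $\cF'$ has $v=0$, so it is killed by $\eps$, so it lies in $\cT\cap\cF=0$.

Let $b\in\cH'$. By (1) it has $v$-maximal submodules. By (a) and Lemma~\ref{lem:maximal}(1), we can choose one, $a$, such that $\eps a$ contains $\eps a'$ for every $v$-maximal $a'$. Let $b_-$ be the submodule generated by $\eps a$, and $b_+$ the sum of all submodules $a'$ with $\eps a'=\eps a$. Then $b_-\subseteq a\subseteq b_+$, and $b_+/b_-\in\cH$ by (b). Let $c\subseteq b_+$ be the preimage of $t(b_+/b_-)$. Lemma~\ref{lem:normal} gives $v(c)\geq v(a)$, so $c$ is $v$-maximal.

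The quotients of $c$ therefore have $v\geq0$. Those killed by $\eps$ are quotients of $c/b_-\in\cT$. So $c\in\cT'$. The submodules $a'/c$ of $b/c$ have $v\leq0$. If $v(a'/c)=0$ then $a'$ is $v$-maximal, so $\eps a'=\eps a$ and $\eps$ kills $a'/c$. Submodules of $b/c$ killed by $\eps$ lie in $b_+/c\in\cF$. So $b/c\in\cF'$, which proves (3).
\end{proof}

\subsection{Arbitrary supports}

\begin{theorem}\label{thm:support}
For any lattice $\Lambda$ and any set $\Sigma$ of rays in $\V$, there is a $\kk$-linear lattice category $\cH$ with $K(\cH)=\Lambda$ and $\Delta(\cH)=\Sigma\cup\{\{0\}\}$.
\end{theorem}

\begin{proof}
\proofstep{Removing one ray}
Let $\rho=\R_{\geq0}v$ be a ray. Put $I=\{a\in\Lambda\mid v(a)>0\}$ and fix $a_0\in I$. Let $\cH_\rho$ be the switch category $\cN(I)$ with
\[ \lambda=\sum_{a\in I}\rk_a\cdot\,a-\rk_\infty\cdot\,a_0. \]
Its Newton sets are finite. We claim $|\Delta(\cH_\rho)|=\V\setminus\R_{>0}v$.

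Suppose $v\in C(\cT,\cF)$. As $v(L_\infty)<0$ we have $L_\infty\notin\cT$, so some $S_a$ lies in $\cF$ by \eqref{eq:switch}. Then $tL_a=0$, again by \eqref{eq:switch}. This contradicts $v(L_a)>0$. Conversely, if $w\notin\rho$ then $w(a)<0$ for some $a\in I$. Lemma~\ref{lem:switch}, with $i=a$ and $\Omega=\{x\in I^+\mid w(L_x)>0\}$, gives a torsion pair whose heart cone contains $w$.

\proofstep{The fan over $\Lambda$}
Let $\cH_0$ be the direct sum of the categories $\cH_\rho$ for all $\rho\notin\Sigma$ and of a semisimple category with one simple object $s_a$ of class $a$ for each $a\in\Lambda$. It has the form $\sq(\cU)$: use disjoint sets of labels for the summands, and one-letter words for the $s_a$. A torsion pair in a direct sum is a family of torsion pairs in the summands. The semisimple summand has complete heart fan. So $|\Delta(\cH_0)|$ is the union of $\{0\}$ and the rays in $\Sigma$.

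If $v,w\neq0$ span different rays then $v(a)>0>w(a)$ for some $a\in\Lambda$. Since $s_a$ is torsion or torsionfree, no heart cone contains both $v$ and $w$. So every heart cone of $\cH_0$ is a ray or $\{0\}$.

\proofstep{Shrinking the Grothendieck group}
Given $\cH_n$, well-order the isomorphism classes of its non-zero objects with $\lambda=0$. Apply Proposition~\ref{prop:kill} to them in turn, taking unions at limit stages, and call the result $\cH_{n+1}$. Put $\cH=\bigcup_n\cH_n$. No object ever acquires new subobjects, so Newton sets remain finite at limit stages.

An increasing union of torsion pairs is a torsion pair in the union of the categories. So Proposition~\ref{prop:kill}(3) gives $|\Delta(\cH_0)|\subseteq|\Delta(\cH)|$. Conversely, $\cH_0$ is closed under subquotients in $\cH$, so torsion pairs restrict to it. Thus each heart cone of $\cH$ lies in one of $\cH_0$. It follows that $\Delta(\cH)=\Sigma\cup\{\{0\}\}$.

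By construction, every $z\in\cH$ with $\lambda(z)=0$ has $[z]=0$ in $K(\cH)$. Suppose $\lambda(h)=\lambda(h')=a$. Then $[h]+[s_{-a}]=0=[h']+[s_{-a}]$, so $[h]=[h']$. Hence $\lambda\colon K(\cH)\to\Lambda$ is injective. It is surjective because $\lambda(s_a)=a$.
\end{proof}

\end{document}
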